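\documentclass[12pt]{article}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mon}{\tilde{\mathcal{N}}}
\newcommand{\wmc}{\omega_{MC}}
\DeclareMathOperator{\Assoc}{Assoc}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Associators, Monodromy, and a Zigzag Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Fernandes and Michiels that
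the associators of a shrunk local Lie groupoid are the monodromy elements
that it contains. Given an $A$-homotopy, we write down one explicit word, by
zigzagging through a fine grid on the square. Its two obvious bracketings give
the two ends of the homotopy. This construction works in every local Lie
groupoid. It uses neither simplicial complexes, nor associative completions,
nor any form of Mal'cev's theorem.
\end{abstract}

\section*{Introduction}

This note concerns the relation between two obstructions: the one that keeps a
Lie algebroid from being integrable, and the one that keeps a local Lie
groupoid from being globally associative. We first recall the result that
relates them and how it has been proved. We then describe the contents of each
section.

\subsection*{Associativity and monodromy}

In a local group, the value of a long product may depend on the placement of
the brackets. Mal'cev \cite{malcev} identified this as the obstruction to
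embedding a local group in a group, and Olver \cite{olver} constructed many
local Lie groups in which it occurs. For a local Lie groupoid $G$ over $M$,
the phenomenon is recorded by the set $\Assoc_x(G)$ of \emph{associators} at
$x\in M$. These are the elements $g$ of the isotropy $G_x$ such that some word
gives $g$ with one bracketing and the unit $x$ with another.

On the infinitesimal side, Crainic and Fernandes \cite{cf} showed that the
integrability of the Lie algebroid $A$ of $G$ is decided by its
\emph{monodromy groups} $\Mon_x\subset\G(\g_x)$. Here $\G(\g_x)$ is the simply
connected Lie group of the isotropy Lie algebra at $x$. The following is the
main result of Michiels' thesis \cite[chapter 7]{thesis}. It was published by
Fernandes and Michiels \cite[theorem 6.19]{fm}, and is surveyed in \cite{fz}.

\begin{maintheorem}[Fernandes--Michiels]
Let $G$ be a shrunk local Lie groupoid over $M$, let $x\in M$, and identify
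$G_x$ with its natural image in $\G(\g_x)$. Then
\[ \Assoc_x(G)=\Mon_x\cap G_x . \]
\end{maintheorem}

The difficult inclusion is $\supset$. In \cite{thesis} it is proved in four
steps. Equivalences between words are encoded by simplicial complexes, whose
homotopy classes in $M$ are compared with the monodromy homomorphism. A sphere
in $M$ is triangulated and taken apart into loops, one around each triangle,
which yields a word in $G_x$. This word is shown to be equivalent to a single
letter, using the smoothness of associative completions. Lastly, an argument in
the style of Mal'cev converts the resulting chain of expansions and
contractions into one word with two bracketings.

Our proof needs none of these steps. We subdivide the $A$-homotopy that
defines a monodromy element, instead of the sphere below it. The small squares
then commute exactly in $G$, so there are no errors to carry back to the base
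point, and the required word can be read off directly
(figure~\ref{fig:zigzag}).

\subsection*{Outline}

Section~\ref{sec:prelim} recalls the definitions, and contains nothing new.
Apart from ordinary differential equations, we rely only on the construction
of the groupoid of $A$-paths and of the monodromy groups in \cite{cf}.

Section~\ref{sec:easy} proves the inclusion $\subset$. The idea, which is to
map $G$ multiplicatively to the groupoid of $A$-paths, is that of
\cite{thesis}.

Section~\ref{sec:hard} proves the inclusion $\supset$. Several of its
ingredients are classical. Cutting a homotopy into small pieces is the usual
way to prove monodromy theorems; see \cite{atkin} for such a theorem about
local groups, and \cite{bm} for one about Lie groupoids.
Lemma~\ref{lem:transport} is a form of the local integration of algebroid
morphisms \cite{cms}, and we prove it by Cartan's graph method. Cancelling a
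word from the middle outward occurs in the proofs of Mal'cev's theorem
\cite{olver,thesis}, and pairing consecutive terms in two ways is the familiar
telescoping trick. Our contribution is to combine these in a single zigzag
word, which we have not seen done elsewhere.

\section{Preliminaries}
\label{sec:prelim}

In this section we fix notation, following \cite{thesis}. We write $I=[0,1]$.
All paths and homotopies are smooth.

\subsection*{Local Lie groupoids}

A \emph{local Lie groupoid} over $M$ is a manifold $G$ that contains $M$ as its
submanifold of units. It has source and target submersions $s,t:G\to M$ that
restrict to the identity on $M$. It has a smooth multiplication, defined on an
open subset $\UU$ of $\{(g,h)\mid s(g)=t(h)\}$, with $s(gh)=s(h)$ and
$t(gh)=t(g)$. The products $t(g)g$ and $gs(g)$ are always defined and equal
$g$. The law $(gh)k=g(hk)$ is required only in a neighborhood of the triples in
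which at least two entries are units. There is also an inversion near $M$,
which we will not use. The base and the fibers of $s$ and $t$ are Hausdorff,
but $G$ need not be.

\begin{definition}
A word $(w_1,\dots,w_k)$ with letters in $G$ \emph{evaluates to $g$} if it has
a bracketing for which all products are defined and the result is $g$. The set
$\Assoc_x(G)$ consists of those $g\in G_x=s^{-1}(x)\cap t^{-1}(x)$ for which
some word evaluates both to $g$ and to $x$.
\end{definition}

The Lie algebroid of $G$ is $A=\ker(ds)|_M$, with anchor $\rho=dt$. Let $R_g$
be right multiplication by $g$. For $\xi\in A_{t(g)}$ we put
$\xi\cdot g=dR_g(\xi)$, and for $\alpha\in\Gamma(A)$ we put
$\tilde\alpha(g)=\alpha(t(g))\cdot g$. The \emph{Maurer--Cartan form} $\wmc$ is
the inverse of $\xi\mapsto\xi\cdot g$, at those $g$ where this map is an
isomorphism onto $\ker d_gs$. In particular, it is defined near $M$.

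Let $\UU_0$ be the set of $(k,g)\in\UU$ such that the associative law holds,
with both sides defined, near the triple $(t(k),k,g)$. It is open, and it
contains every pair $(t(g),g)$. Differentiating $(\ell k)g=\ell(kg)$ at
$\ell=t(k)$ gives
\begin{equation}\label{eq:invariance}
 dR_g(\xi\cdot k)=\xi\cdot(kg)
 \qquad\text{for $(k,g)\in\UU_0$ and $\xi\in A_{t(k)}$.}
\end{equation}
Thus, near $t(g)$, the map $R_g$ relates each $\tilde\alpha$ to itself. The
bracket of $A$, which is $[\alpha,\beta]=[\tilde\alpha,\tilde\beta]|_M$,
therefore satisfies $\widetilde{[\alpha,\beta]}=[\tilde\alpha,\tilde\beta]$ on
all of $G$.

\subsection*{$A$-paths and monodromy}

We recall some material from \cite[sections 1--3]{cf}. An \emph{$A$-path} is a
path $a:I\to A$ such that $\rho(a)$ is the velocity of its base path.

Write $p=(\tau,\sigma)$ for points of $Q=I^2$ or $Q=\R^2$, and let
$H=a\,d\tau+b\,d\sigma:TQ\to A$ be a bundle map over $f:Q\to M$. Choose smooth
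families of sections $\alpha_p,\beta_p\in\Gamma(A)$ whose values at $f(p)$ are
$a(p)$ and $b(p)$, and put
\[ \kappa_p=\partial_\tau\beta_p-\partial_\sigma\alpha_p+[\alpha_p,\beta_p]. \]
Then $H$ is a \emph{morphism of Lie algebroids} if $\rho\circ H=df$ and
$\kappa_p(f(p))=0$ for all $p$. This condition does not depend on the choices.
For later use, note that the vector fields $X=\partial_\tau+\tilde\alpha_p$ and
$Y=\partial_\sigma+\tilde\beta_p$ on $Q\times G$ satisfy
\begin{equation}\label{eq:bracket}
 [X,Y]_{(p,g)}=\bigl(0,\ \kappa_p(t(g))\cdot g\bigr).
\end{equation}

A morphism $H:TI^2\to A$ is an \emph{$A$-homotopy} from $a(\cdot,0)$ to
$a(\cdot,1)$ if $b$ vanishes for $\tau=0$ and for $\tau=1$. Reparameterizing an
$A$-path does not change its $A$-homotopy class $[a]$, and these classes form a
groupoid $\G(A)$ under concatenation. For the Lie algebra $\g_x=\ker\rho_x$,
the same construction gives the simply connected Lie group $\G(\g_x)$.

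The \emph{monodromy group} $\Mon_x$ is the image of a homomorphism
$\partial:\pi_2(\mathcal{O}_x,x)\to\G(\g_x)$, where $\mathcal{O}_x$ is the
orbit of $x$. To compute $\partial$, one lifts a sphere to an $A$-homotopy that
starts at the zero path $0_x$, and takes the $\g_x$-path at which it ends.
Every $A$-homotopy from $0_x$ to a $\g_x$-path is such a lift of its own base
map. Hence, for a $\g_x$-path $a$ \cite[sections 3.1 and 3.2]{cf},
\begin{equation}\label{eq:monodromy}
 \text{$a$ represents an element of $\Mon_x$}
 \iff [a]=[0_x]\text{ in }\G(A).
\end{equation}

\subsection*{Integration in $G$}

Let $B$ be a line segment, a disk or a square, and let $H:TB\to A$ be a bundle
map over $f$. We say that a smooth map $u:B\to G$ \emph{integrates} $H$ if
\[ t\circ u=f \qquad\text{and}\qquad du(V)=H(V)\cdot u(p)
   \quad\text{for all $V\in T_pB$.} \]
Such a map stays in one source fiber. A \emph{$G$-path} is a path $\gamma$ in a
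source fiber that starts at the unit. If $\wmc$ is defined along $\gamma$, then
$\gamma$ integrates the $A$-path $a=\wmc(\dot\gamma)$, viewed as the bundle map
$a\,d\tau$. We call $a$ the \emph{derivative} of $\gamma$. We will use three
elementary facts.
\begin{itemize}
\item[(I1)] \emph{Two maps that integrate $H$ and agree at one point are
equal.} Indeed, along any segment through that point they are integral curves
of the same time-dependent vector field $\tilde\alpha_\tau$, in a source fiber,
which is Hausdorff.
\item[(I2)] \emph{If $u$ integrates $H$ and $(u(p),g)\in\UU_0$ for all $p$,
then $p\mapsto u(p)g$ integrates $H$.} This is equation \eqref{eq:invariance}.
\item[(I3)] \emph{If $u:I^2\to G$ is a homotopy of $G$-paths with fixed
endpoints, along which $\wmc$ is defined, then $H=\wmc\circ du$ is an
$A$-homotopy.} Indeed, $X$ and $Y$ are tangent to the graph of $u$, and hence
so is $[X,Y]$. By \eqref{eq:bracket}, this forces $\kappa_p(f(p))=0$. The other
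conditions are immediate.
\end{itemize}

\subsection*{Shrunk local Lie groupoids}

The hypothesis of the theorem refers to some choices: an $A$-connection on $A$,
a Riemannian metric on $M$, and a homotopy class of fillings for each
sufficiently thin geodesic triangle. The connection gives an exponential map,
which is a diffeomorphism from a neighborhood of the zero section of $A$ to a
neighborhood of $M$ in $G$, and maps vectors in $A_y$ to $s^{-1}(y)$. For
$g=\exp(\xi)$, let $\tilde P(g)$ be the derivative of the $G$-path
$\tau\mapsto\exp(\tau\xi)$. For $g$ close enough to $M$, one deforms
$\tilde P(g)$ by an $A$-homotopy to an $A$-path $P(g)$ over the short geodesic
from $s(g)$ to $t(g)$.

\begin{definition}[{\cite[section 7.6]{thesis}}]
The local Lie groupoid $G$ is \emph{shrunk} if
\begin{itemize}
\item[(S1)] $P$ is defined on all of $G$;
\item[(S2)] each $G_x$ is simply connected (in particular, connected);
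\item[(S3)] each natural map $G_x\to\G(\g_x)$ is injective;
\item[(S4)] for $(g,h)\in\UU$, the triangle with vertices $s(h),t(h),t(g)$ has
a chosen filling;
\item[(S5)] for $(g,h)\in\UU$, the path $P(h)$ followed by $P(g)$ is
$A$-homotopic to $P(gh)$, by an $A$-homotopy whose base map represents that
filling.
\end{itemize}
\end{definition}

The \emph{natural map} sends $g\in G_x$ to the element of $\G(\g_x)$
represented by the derivative of a path in $G_x$ from $x$ to $g$. Conditions
(S2) and (S3) are what allow us to regard $G_x$ as a subset of $\G(\g_x)$. The
metric and the fillings will play no part in our arguments.

\section{Every associator lies in the monodromy group}
\label{sec:easy}

In this section, $G$ is shrunk. Define
\[ \Phi:G\to\G(A):g\mapsto[P(g)]=[\tilde P(g)]. \]
Then $\Phi(x)=[0_x]$ for $x\in M$, and (S5) gives $\Phi(gh)=\Phi(g)\Phi(h)$ for
all $(g,h)\in\UU$.

\begin{lemma}\label{lem:phi}
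If a $G$-path $\gamma$ integrates the $A$-path $a$, then $\Phi(\gamma(1))=[a]$.
\end{lemma}

\begin{proof}
Write $[a]_\tau\in\G(A)$ for the class of the restriction of $a$ to $[0,\tau]$.
The element $[a]_\tau^{-1}\Phi(\gamma(\tau))$ is a unit for $\tau=0$, so it is
enough to show that it is locally constant in $\tau$.

Fix $\tau_0$ and put $y=t(\gamma(\tau_0))$. Let $D\subset s^{-1}(y)$ be the
diffeomorphic image under $\exp$ of an open ball around $0\in A_y$, so small
that $\wmc$ is defined on $D$ and $D\times\{\gamma(\tau_0)\}\subset\UU_0$.
Solving an ordinary differential equation on a short interval around $\tau_0$,
we get a path $k$ in $D$ that integrates $a$ and has $k(\tau_0)=y$. By (I1) and
(I2), we have $\gamma(\tau)=k(\tau)\gamma(\tau_0)$ on this interval.

Since $D$ is a ball, the arc of $k$ from $\tau_0$ to $\tau$ is homotopic in
$D$, with fixed endpoints, to the exponential path from $y$ to $k(\tau)$. So
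(I3) gives $\Phi(k(\tau))=[a]_\tau[a]_{\tau_0}^{-1}$, and
\[ [a]_\tau^{-1}\Phi(\gamma(\tau))
  =[a]_\tau^{-1}\Phi(k(\tau))\Phi(\gamma(\tau_0))
  =[a]_{\tau_0}^{-1}\Phi(\gamma(\tau_0)). \qedhere \]
\end{proof}

\begin{corollary}\label{cor:easy}
For every $x\in M$ we have $\Assoc_x(G)\subset\Mon_x\cap G_x$.
\end{corollary}

\begin{proof}
If $(w_1,\dots,w_k)$ evaluates to both $g$ and $x$, then
\[ \Phi(g)=\Phi(w_1)\cdots\Phi(w_k)=\Phi(x)=[0_x], \]
because $\G(A)$ is associative. Let $a$ be the derivative of a path in $G_x$
from $x$ to $g$. Then $[a]=[0_x]$ by lemma~\ref{lem:phi}, so $g\in\Mon_x$ by
\eqref{eq:monodromy}.
\end{proof}

\section{Every monodromy element in $G_x$ is an associator}
\label{sec:hard}

In this section we turn an $A$-homotopy into a word. The construction does not
need $G$ to be shrunk.

\begin{proposition}\label{prop:zigzag}
Let $G$ be any local Lie groupoid. If two $G$-paths $\gamma_0$ and $\gamma_1$
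integrate $A$-homotopic $A$-paths, then there is a word that evaluates to both
$\gamma_0(1)$ and $\gamma_1(1)$.
\end{proposition}

The letters of the word are supplied by the next lemma, whose proof closes the
section.

\begin{lemma}\label{lem:transport}
Let $H:T\R^2\to A$ be a morphism of Lie algebroids over $f$, and let
$K\subset G$ be compact. Then there are $\delta>0$ and arrows $c(p,q)\in G$
from $f(q)$ to $f(p)$, given for all $p,q\in I^2$ with $|p-q|<\delta$, that
have the following properties.
\begin{itemize}
\item[(a)] If $p,q,r\in I^2$ are at mutual distances less than $\delta$, then
$c(p,q)c(q,r)$ is defined and equals $c(p,r)$.
\item[(b)] If $L$ is a side of $I^2$ and $u:L\to K$ integrates $H|_{TL}$, then
$c(p,q)u(q)$ is defined and equals $u(p)$, for all $p,q\in L$ with
$|p-q|<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of proposition~\ref{prop:zigzag}]
Let $H$ be the $A$-homotopy. Its base map has a constant value $x$ on the left
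side of $I^2$, and a constant value $y$ on the right side. Choose a smooth
function $\lambda:\R\to I$ with $\lambda(0)=0$ and $\lambda(1)=1$. After
pulling $H$ back along $\lambda\times\lambda$ and replacing $\gamma_j$ with
$\gamma_j\circ\lambda$, we may assume that $H$ is a morphism on all of $T\R^2$.
Along the bottom, top, left and right sides of $I^2$, it is integrated by
$\gamma_0$, by $\gamma_1$, by the constant $x$ and by the constant $y$,
respectively.

Apply lemma~\ref{lem:transport} with $K=\gamma_0(I)\cup\gamma_1(I)\cup\{x,y\}$.
Pick an even integer $n>\sqrt2/\delta$, and consider the grid points
$p_{i,j}=(i/n,j/n)$ in $I^2$. Steps to the right, to the left and upward in the
grid give the arrows
\[ h_{i,j}=c(p_{i,j},p_{i-1,j}),\qquad
   \bar h_{i,j}=c(p_{i-1,j},p_{i,j}),\qquad
   v_{i,j}=c(p_{i,j+1},p_{i,j}). \]
Crossing row $j$ to the right or to the left gives the words
\[ r_j=(h_{n,j},\dots,h_{1,j}),\qquad
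   \bar r_j=(\bar h_{1,j},\dots,\bar h_{n,j}). \]

By (b) on the bottom and top sides, multiplying from right to left evaluates
$r_0$ to $\gamma_0(1)$, and $r_n$ to $\gamma_1(1)$. By (b) on the other two
sides, $v_{0,j}=x$ and $v_{n,j}=y$. By (a), applied twice within one cell of
the grid,
\[ \bar h_{i,j+1}\,(v_{i,j}\,h_{i,j})=v_{i-1,j}
   \qquad\text{and}\qquad
   h_{i,j+1}\,(v_{i-1,j}\,\bar h_{i,j})=v_{i,j}, \]
with all products defined. Use the first identity for $i=n,\dots,1$, and the
second for $i=1,\dots,n$. This shows that, when multiplied from the middle
outward,
\begin{equation}\label{eq:hairpin}
 (\bar r_{j+1},y,r_j)\text{ evaluates to }x,
 \qquad
 (r_{j+1},x,\bar r_j)\text{ evaluates to }y.
\end{equation}

Now follow the zigzag of figure~\ref{fig:zigzag} through the whole grid. It
spells the word
\[ w=(r_n,x,\bar r_{n-1},y,r_{n-2},\ \dots,\ r_2,x,\bar r_1,y,r_0). \]
Its $n+1$ rows can be paired off from either end, and \eqref{eq:hairpin}
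applies to each pair:
\begin{align*}
 w&=(\underbrace{r_n,x,\bar r_{n-1}}_{y},\,y,\ \dots,\
     \underbrace{r_2,x,\bar r_1}_{y},\,y,\,r_0),\\
 w&=(r_n,\,x,\,\underbrace{\bar r_{n-1},y,r_{n-2}}_{x},\ \dots,\
     x,\,\underbrace{\bar r_1,y,r_0}_{x}).
\end{align*}
The first grouping reduces $w$ to $(y,\dots,y,\gamma_0(1))$, and the second
reduces it to $(\gamma_1(1),x,\dots,x)$. Products with units are always
defined, so $w$ evaluates to both $\gamma_0(1)$ and $\gamma_1(1)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
  \begin{scope}
    \fill[black!15] (0,1) rectangle (4,2);
    \fill[black!15] (0,3) rectangle (4,4);
    \draw[black!45,thin] (0,0) grid (4,4);
    \draw[very thick,->] (0,0)--(4,0)--(4,1)--(0,1)--(0,2)--(4,2)
                         --(4,3)--(0,3)--(0,4)--(4,4);
    \fill (0,0) circle (0.08);
    \node[below] at (2,0) {$\gamma_0(1)$};
    \node[right] at (4,1.5) {$y$};
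    \node[right] at (4,3.5) {$y$};
  \end{scope}
  \begin{scope}[xshift=7cm]
    \fill[black!15] (0,0) rectangle (4,1);
    \fill[black!15] (0,2) rectangle (4,3);
    \draw[black!45,thin] (0,0) grid (4,4);
    \draw[very thick,->] (0,0)--(4,0)--(4,1)--(0,1)--(0,2)--(4,2)
                         --(4,3)--(0,3)--(0,4)--(4,4);
    \fill (0,0) circle (0.08);
    \node[above] at (2,4) {$\gamma_1(1)$};
    \node[left] at (0,0.5) {$x$};
    \node[left] at (0,2.5) {$x$};
  \end{scope}
\end{tikzpicture}
\caption{The word $w$ for $n=4$, with its two bracketings. The part of the
zigzag that runs around a shaded strip multiplies to the unit at the open end
of that strip. \emph{Left:} only the bottom row survives. \emph{Right:} only
the top row survives.}
\label{fig:zigzag}
\end{figure}

The main theorem now follows.

\begin{maintheorem}[Fernandes--Michiels]
Let $G$ be a shrunk local Lie groupoid over $M$, let $x\in M$, and identify
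$G_x$ with its natural image in $\G(\g_x)$. Then
\[ \Assoc_x(G)=\Mon_x\cap G_x . \]
\end{maintheorem}

\begin{proof}
Corollary~\ref{cor:easy} gives one inclusion. For the other, let
$g\in\Mon_x\cap G_x$, and let $\gamma$ be a path in $G_x$ from $x$ to $g$. By
\eqref{eq:monodromy}, its derivative is $A$-homotopic to $0_x$.
Proposition~\ref{prop:zigzag}, applied to $\gamma$ and to the constant path at
$x$, gives a word that evaluates to both $g$ and $x$.
\end{proof}

\begin{remark}
Some authors, for instance \cite{tz}, call $g$ an associator as soon as the
word $(g)$ can be turned into $(x)$ by a chain of contractions (multiplying two
adjacent letters) and expansions (the reverse). The theorem holds for that
definition too. Such moves preserve $\Phi(w_1)\cdots\Phi(w_k)$, so the proof of
corollary~\ref{cor:easy} still applies, and a word with two bracketings
provides such a chain.
\end{remark}

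\subsection*{Proof of the lemma}

It remains to construct the arrows $c(p,q)$.

\begin{proof}[Proof of lemma~\ref{lem:transport}]
Because $t$ is a submersion,
\[ Z=\{(p,g)\in\R^2\times G\mid t(g)=f(p)\} \]
is a submanifold. The vector fields $X$ and $Y$ associated to $H$ are tangent
to $Z$, because $dt(\xi\cdot g)=\rho(\xi)$ and $\rho\circ H=df$. They commute
on $Z$ by \eqref{eq:bracket}. Their integral curves stay in the Hausdorff
manifolds $\R^2\times s^{-1}(z)$, $z\in M$, so they have well-defined local
flows $\phi_X$ and $\phi_Y$. Since $I^2$ is compact, there is an $\eps>0$ such
that the formula
\[ (p,c(p,q))=\phi_X^{\tau}\phi_Y^{\sigma}(q,f(q))
             =\phi_Y^{\sigma}\phi_X^{\tau}(q,f(q)),
   \qquad p=q+(\tau,\sigma), \]
is valid and defines a smooth map $c$ for $q\in I^2$ and $|p-q|<2\eps$.
Differentiating in $\tau$ and in $\sigma$ shows that $c(\cdot,q)$ integrates
$H$. Moreover $c(q,q)=f(q)$, so $c(p,q)$ is an arrow from $f(q)$ to $f(p)$.

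Enlarge $K$ by the compact set $\{c(q,r)\mid q,r\in I^2,\ |q-r|\le\eps\}$. The
set $C=Z\cap(I^2\times K)$ is closed in $I^2\times K$, hence compact. For
$(q,g)\in C$, the pair $(c(q,q),g)=(t(g),g)$ lies in the open set $\UU_0$. So
there is a $\delta\in(0,\eps]$ such that
\[ (c(p,q),g)\in\UU_0\qquad\text{whenever $(q,g)\in C$ and $|p-q|<\delta$.} \]
For $(q,g)\in C$, it follows from (I2) that $p\mapsto c(p,q)g$ integrates $H$
on the disk of radius $\delta$ around $q$. Its value at $q$ is $g$, and by (I1)
this value determines it along every segment through $q$. Taking $g=c(q,r)$ and
comparing with $c(\cdot,r)$ gives (a). Taking $g=u(q)$ and comparing with $u$
gives (b).
\end{proof}

\begin{thebibliography}{10}

\bibitem{atkin}
C.~J. Atkin.
Monodromy in local groups.
\emph{J. Austral. Math. Soc. Ser. A}, 29:257--280, 1980.

\bibitem{bm}
R.~Brown and O.~Mucuk.
The monodromy groupoid of a Lie groupoid.
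\emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.}, 36:345--369, 1995.

\bibitem{cms}
A.~Cabrera, I.~M\u{a}rcu\c{t}, and M.~A. Salazar.
On local integration of Lie brackets.
\emph{J. Reine Angew. Math.}, 760:267--293, 2020. arXiv:1703.04411.

\bibitem{cf}
M.~Crainic and R.~L. Fernandes.
Integrability of Lie brackets.
\emph{Ann. of Math. (2)}, 157:575--620, 2003.

\bibitem{fm}
R.~L. Fernandes and D.~Michiels.
Associativity and integrability.
\emph{Trans. Amer. Math. Soc.}, 373:5057--5110, 2020. arXiv:1803.10412.

\bibitem{fz}
R.~L. Fernandes and Y.~Zhang.
Local and global integrability of Lie brackets.
arXiv:2104.07756, 2021.

\bibitem{malcev}
A.~Mal'cev.
Sur les groupes topologiques locaux et complets.
\emph{C. R. (Doklady) Acad. Sci. URSS}, 32:606--608, 1941.

\bibitem{thesis}
D.~Michiels.
\emph{Symplectic Foliations, Currents, and Local Lie Groupoids}.
PhD thesis, University of Illinois at Urbana-Champaign, 2018. arXiv:1804.01516.

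\bibitem{olver}
P.~J. Olver.
Non-associative local Lie groups.
\emph{J. Lie Theory}, 6:23--51, 1996.

\bibitem{tz}
N.~Tribouillard and M.~Zambon.
Holonomy groupoids of singular subalgebroids in the non-integrable case.
arXiv:2611.18160, 2026.

\end{thebibliography}

\end{document}
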